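\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=2.7cm,vmargin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question 1}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The speed limit of all-to-all quantum computation]{Finding the speed limit of all-to-all quantum computation with semiclassical probes}
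\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hamiltonian that couples all pairs of qubits with bounded strength can run a quantum circuit much faster than its depth suggests, and it has been open how much faster. We prove that the optimal time for a layer of $n$ two-qubit gates, with $N\ge n$ ancillas, is $\sqrt n/N$ up to logarithmic factors. In particular, the $\sqrt N$ speed-up found by Yin for general circuits cannot be improved. The lower bound comes from a new estimate on entropy production in phase space, which also gives the optimal law of entanglement growth up to logarithms. The upper bound is attained by a deterministic two-body protocol, which measures each control qubit with a chain of semiclassical coherent probes followed up to the Ehrenfest time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a quantum circuit each qubit takes part in one gate at a time. In an ion trap or a cavity it may interact with all the other qubits at once. A recent series of papers \cite{Yin1,Yin2,SMUG} shows that this difference is worth a polynomial factor in running time, but the size of that factor has been determined only for a single gate and for closely related tasks. In this introduction we state the problem for an arbitrary layer of gates, explain what it has to do with quantum measurement, and present its solution.

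\subsection{The speed problem}

Consider $L$ qubits with Pauli matrices $\sigma_j^x,\sigma_j^y,\sigma_j^z$. For $I\subset\{1,\dots,L\}$ and $a\in\{x,y,z\}^I$, put $\sigma_I^a=\prod_{j\in I}\sigma_j^{a_j}$. Fix $K\ge2$. A \emph{protocol} is the evolution under a Hamiltonian
\begin{equation}\label{eq:H}
H(t)=\sum_{1\le |I|\le K}\ \sum_{a}J_I^a(t)\,\sigma_I^a
\end{equation}
with real, piecewise continuous coefficients, interrupted by finitely many instantaneous one-qubit gates. Following \cite{Yin2}, we leave the one-qubit terms unconstrained and require
\begin{equation}\label{eq:norm}
|J_I^a(t)|\le L^{2-|I|}\qquad\text{for }|I|\ge2 .
\end{equation}
The main case is $K=2$, where \eqref{eq:norm} says that every pair coupling is at most one.

Some of the qubits are \emph{ancillas}. They start in the state $\Omega=|0\cdots0\rangle$; we use the letter $\Omega$ for any number of them. A unitary $U$ \emph{implements} a unitary $V$ on the remaining qubits \emph{with error} $\epsilon$ if
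\[
\|U(\psi\otimes\Omega)-(V\psi)\otimes\Omega\|\le\epsilon\qquad\text{for all unit vectors }\psi .
\]
Every circuit is built from one-qubit gates and layers of disjoint copies of
\[
\CZ=\exp\bigl(i\tfrac\pi4(1-\sigma^z)\otimes(1-\sigma^z)\bigr).
\]
The basic quantity is therefore the infimum $T_K(n,N,\epsilon)$ of the durations of protocols on $L=2n+N$ qubits that implement $\CZ^{\otimes n}$ with error $\epsilon$, using $N$ ancillas.

Coupling each pair directly takes time $\pi/4$. Yin \cite{Yin2} proved that, for every $\delta>0$, one gate needs only time $N^{-1+\delta}$ if $K$ is large. He also proved that a layer of order $N$ gates needs only time $N^{-1/2+\delta}$ if the protocol may be random. He left open whether the larger speed-up extends to general circuits. In the other direction, the Lieb--Robinson bound of \cite{Guo} gives a time of order at least $\log N/N$, whatever the value of $n$. Up to factors $N^{\delta}$, these results leave $T_K$ anywhere between $1/N$ and $\min\{n/N,N^{-1/2}\}$.

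\begin{question}[The speed of a layer of gates]
What is the order of $T_K(n,N,\epsilon)$ for $1\le n\le N$? In particular, is $N^{-1/2}$ optimal when $n$ is of order $N$?
\end{question}

\subsection{Measurement and the correspondence principle}

Our starting point is the work of Falconi, Fermanian Kammerer and Gautier \cite{FFG} on the measurement problem. They couple a qubit to a probe prepared in a coherent state with a small semiclassical parameter $\varepsilon$. Each mode of the qubit drives the probe along its own classical trajectory. The coherent state follows these trajectories for a time of order $|\log\varepsilon|$, the Ehrenfest time. This is long enough for them to approach two distinct asymptotic states, which a pointer can tell apart. One only needs to know the limiting classical law of the probe.

A block of $M$ ancillas in a product of identical states is a coherent probe with $\varepsilon=1/M$, and under \eqref{eq:norm} its classical motion takes place on the time scale $1/M$. Once a control qubit has been recorded by such a probe, it acts on its target through $M$ couplings instead of one. Since the measurement is unitary, it can then be undone. A fast measurement is thus a fast gate.

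The probe of \cite{FFG} is a bosonic field, and its error $|\log\varepsilon|^{-1/2}$ is too large to be summed over $n$ gates. We keep their scheme but use none of their estimates. We replace the field by a chain of spin probes, and scattering by a classical map with two absorbing fixed points. All couplings in the chain are of Ising type, which will allow us to run $n$ chains together at $\sqrt n$ times their natural speed.

For the lower bound we look at the whole system as one looks at a probe, through its classical law on phase space. The classical part of the dynamics preserves volume, so it produces no entropy. We show that the quantum corrections are almost orthogonal to one another, so that they add up in $\ell^2$ rather than in $\ell^1$.

\subsection{Main result}

The next theorem answers Question~1.

\begin{theorem}[Optimal time of a layer of gates]\label{thm:main}
There are constants $c_K>0$ and $C$ such that, for all $1\le n\le N$ and $0<\epsilon\le\frac14$,
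\[
c_K\,\frac{\sqrt n}{N}\;\le\;T_K(n,N,\epsilon)\;\le\;T_2(n,N,\epsilon)\;\le\;C\,\frac{\sqrt n}{N}\,\log^{10}\frac N\epsilon .
\]
The upper bound is attained by a deterministic protocol whose only interactions are of the form $\sigma_j^z\sigma_k^z$.
\end{theorem}

The lower bound is a case of a general limit on entanglement growth. For a Hamiltonian \eqref{eq:H}, put
\begin{equation}\label{eq:Jnorm}
\|J\|=\sum_{p=2}^K L^{(p-2)/2}\Bigl(\sum_{|I|=p}\sum_a|J_I^a|^2\Bigr)^{1/2},
\qquad \Theta=\int_0^T\|J(t)\|\,\di t .
\end{equation}
For $K=2$, $\|J\|$ is the Frobenius norm of the couplings. Condition \eqref{eq:norm} implies $\Theta\le C_KLT$. Let $S$ denote the von Neumann entropy and $h$ the binary entropy.

\begin{theorem}[Growth of entanglement]\label{thm:ent}
Let a pure product state evolve for time $T$ under \eqref{eq:H}, with or without \eqref{eq:norm}. Then the reduced state of every nonempty set $A$ of qubits satisfies
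\[
S(\rho_A)\le|A|\;h\Bigl(\min\Bigl\{\frac12,\ \frac{C_K(\Theta+\Theta^2)}{|A|}\Bigr\}\Bigr).
\]
\end{theorem}

Under \eqref{eq:norm}, and for $LT\ge1$, the entanglement is thus at most $(LT)^2$ up to a logarithmic factor. By Theorem~\ref{thm:main} the exponent $2$ is optimal.

\begin{corollary}\label{cor:main}
Let $0<\epsilon\le\frac14$.
\begin{enumerate}[(i)]
\item A circuit of two-qubit gates of depth $D$ on $2n$ qubits can be implemented with error $\epsilon$, using $N\ge n$ ancillas, in time $CD\sqrt n\,N^{-1}\log^{10}(ND/\epsilon)$.
\item Let $L\ge3n$ qubits fill a cube of $\mathbb Z^d$, with two-body couplings bounded by $|j-k|^{-\alpha}$, where $0\le\alpha\le d/2$. Choose any $n$ disjoint pairs, and use the other qubits as ancillas. The optimal time for $\CZ^{\otimes n}$ is $\sqrt n\,L^{\alpha/d-1}$, up to powers of $\log(L/\epsilon)$.
\end{enumerate}
\end{corollary}

\begin{remark}
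\leavevmode
\begin{enumerate}[(i)]
\item The lower bound uses the single input $|+\rangle^{\otimes2n}$. It therefore holds also for random protocols with small mean square error, as in \cite{Yin2}, because some realization must be accurate on that input.
\item The lower bound concerns one layer. It shows that no simulation of all circuits in time $D\tau$ can have $\tau\ll\sqrt n/N$. We do not prove that some circuit of large depth $D$ requires time $D\sqrt n/N$.
\item We do not determine the optimal power of the logarithm.
\end{enumerate}
\end{remark}

We now compare these statements with earlier work and name the ideas that we borrow.

\smallskip
\noindent{\it Fast protocols.}
Yin \cite{Yin1} proposed to encode a qubit into a GHZ state by squeezing a collective spin, displacing it conditionally and reversing the squeezing, after the echo protocols of metrology \cite{DBS}. Shou, Mooney, Upadhyaya and Gorshkov \cite{SMUG} proved that GHZ encoding with fidelity $1-o(1)$ is possible in the optimal time $O(\log N/N)$ with two-body couplings. For that task their logarithmic factor is better than ours. We also use an echo, but we need an error that can be summed over many gates, and a protocol that can be parallelized. The ideas of gaining a square root from Fourier-transformed couplings, and of randomizing the input first, are from \cite{Yin2}. Compared with that paper, our upper bound is polynomially smaller whenever $N^\delta\le n\le N^{1-\delta}$. For $n$ of order $N$, it removes the randomness and replaces $N^\delta$ by logarithms.

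\smallskip
\noindent{\it Speed limits.}
Lieb--Robinson bounds \cite{Guo} limit the time of one gate and do not improve with $n$. The small incremental entangling theorem \cite{VMV} gives only $T\ge cn/N^2$. Bounds on operator growth in Frobenius norm \cite{YL} do involve the scale $N^{-1/2}$, but they average over the states of all qubits. They say nothing about initialized ancillas, with which a single gate is in fact much faster. To our knowledge, no lower bound of larger order than $\log N/N$ was known for $T_K$.

\smallskip
\noindent{\it Tools from elsewhere.}
Our entropy is a smoothed Wehrl entropy \cite{Wehrl}, whose relation to entanglement is studied in \cite{MZ,XYZ}. Combining local informationally complete measurements with the chain rule goes back to Brand\~ao and Harrow \cite{BH}, and the classical symbol that we give to a Pauli matrix is the estimator of classical shadows \cite{HKP}. The chain of probes is reminiscent of von Neumann's restoring organ \cite{vN}. We also use quantum signal processing \cite{LYC,MW}, the flattening of a vector by random signs and a Hadamard matrix \cite{AC}, and the algebraic construction of signs with limited independence \cite{ABI}.

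\subsection{Organisation of the paper}

In \S\ref{sec:schedule} we reduce the main theorem to three propositions. The measurement scheme is built in \S\ref{sec:probe}. In \S\ref{sec:parallel} we run many schemes at once and obtain the upper bound. The lower bound is proved in \S\ref{sec:entropy}. Appendix~\ref{app} contains the proofs of Theorem~\ref{thm:ent} and Corollary~\ref{cor:main}, and of a lemma on signal processing.

\section{Collective steps and schedule of the proof}\label{sec:schedule}

Constants $C,c$ are absolute and may change from line to line; $C_K$ depends only on $K$. Errors of implementation add under composition, and are not affected by spectator qubits. We use Hoeffding's inequality in the following form: an average of $m$ independent variables with values in $[-1,1]$ exceeds its mean by more than $t$ with probability at most $e^{-mt^2/2}$.

\subsection{The measurement scheme}

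Fix an integer $M$. For a set $A$ of at most $M$ qubits, put $\xi_A^a=\frac1M\sum_{j\in A}\sigma_j^a$.

\begin{definition}[Collective step]
An \emph{$M$-step} is a unitary $\exp(i\gamma M\xi_A^a\xi_B^{a'})$, where $A$ and $B$ are disjoint sets of at most $M$ qubits, $a,a'\in\{x,y,z\}$ and $|\gamma|\le1$.
\end{definition}

After one-qubit changes of basis, an $M$-step is generated by couplings $\pm\sigma_j^z\sigma_k^z$ in time at most $1/M$. Below, $|b\rangle$ is the eigenvector of $\sigma_0^z$ with eigenvalue $b=\pm1$.

\begin{proposition}[Measurement within error limits]\label{prop:measure}
There are constants $C_0,C_1\ge1$ with the following property. Let $\ell\ge4$, and let $M$ be odd with $C_0\ell\le M\le e^\ell$. Then there is a unitary $\mathcal U$, acting on a qubit labelled $0$ and on at most $C_1\ell^2M$ ancillas, and there is a set $P$ of $M$ of these ancillas, such that:
\begin{enumerate}[(i)]
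\item $\mathcal U$ commutes with $\sigma_0^z$ and is a product of at most $C_1\ell^2$ $M$-steps;
\item in the state $\mathcal U(|b\rangle\otimes\Omega)$, the pointer $\xi_P^x$ equals $b$ with probability at least $1-2e^{-3\ell}$.
\end{enumerate}
\end{proposition}

From now on, in the upper bound, $\ell$ is a parameter such that
\begin{equation}\label{eq:standing}
\ell\ge\max\{4,\log N\},\qquad N\ge C_2\ell^3,
\end{equation}
where $C_2\ge16C_0C_1$ is a sufficiently large constant.

\begin{corollary}[From measurements to gates]\label{cor:gate}
\leavevmode
\begin{enumerate}[(i)]
\item For $\ell$ and $M$ as in Proposition~\ref{prop:measure}, a product of one-qubit gates and at most $3C_1\ell^2$ $M$-steps implements $\CZ$ with error $e^{-\ell}$, using $C_1\ell^2M$ ancillas.
\item Under \eqref{eq:standing}, for any set $B\not\ni0$, the fan-out gate $\prod_{j\in B}\CZ_{0j}$ can be implemented with error $e^{-\ell}$ in time $C\ell^4/N$, using $N/4$ ancillas.
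\end{enumerate}
\end{corollary}

\begin{proof}
Put $V(u)=\exp(i\frac\pi4u\sum_{j\in B}\sigma_j^z)$. Up to one-qubit gates, the fan-out gate is $V(\sigma_0^z)$. The unitaries $V(\xi_P^x)$ and $V(\sigma_0^z)$ agree on the subspace where $\xi_P^x=\sigma_0^z$, and $\mathcal U$ commutes with the second one. Hence $\mathcal U^*V(\xi_P^x)\,\mathcal U$ implements $V(\sigma_0^z)$ with error $2(2e^{-3\ell})^{1/2}\le e^{-\ell}$.

If $|B|=1$, then $V(\xi_P^x)$ is an $M$-step, which gives (i). For any $B$ it takes time $\pi/(4M)$. Taking for $M$ the largest odd integer not exceeding $N/(8C_1\ell^2)$ gives (ii).
\end{proof}

\subsection{Many schemes at once}

Running $n$ copies of this gate side by side, with $M$ close to $N/n$, takes a time close to $n/N$. That uses only the couplings within each copy. The next proposition uses the remaining ones to gain a factor $\sqrt n$.

\begin{proposition}[Parallel steps]\label{prop:parallel}
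Assume \eqref{eq:standing} and $8nM\le N$. A product of $n$ $M$-steps with the same $\gamma$, acting on pairwise disjoint sets of qubits, can be implemented with error $C\ell^2e^{-\ell}$, using $3N/4$ further ancillas, in time
\[
C\Bigl(\frac{\ell^{5/2}}{M\sqrt n}+\frac{\ell^6}{N}\Bigr).
\]
\end{proposition}

\subsection{The classical law of a state}

The phase space of $L$ qubits is $(S^2)^L$, with its uniform probability measure $\di\omega$. Put
\[
E_j=1+\tfrac12\,\omega_j\cdot\sigma_j,\qquad E=\prod_{j=1}^LE_j,\qquad Q(\omega)=\tr(\rho E).
\]
Since $\frac12\le E_j\le\frac32$ and $\int E_j\,\di\omega_j=1$, the function $Q$ is a smooth positive probability density for every state $\rho$. It is a smoothed Husimi function.

\begin{definition}[Excess entropy]
With $f(r)=\int_{S^2}(1+\frac r2\omega^z)\log(1+\frac r2\omega^z)\,\di\omega$, set
\[
\cE(\rho)=Lf(1)-\int Q\log Q\,\di\omega .
\]
\end{definition}

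This quantity vanishes on pure product states. It is invariant under one-qubit gates, which only rotate the spheres. We shall see that it is nonnegative.

\begin{proposition}[Entropy production]\label{prop:entropy}
Along the evolution generated by \eqref{eq:H},
\[
\Bigl|\frac{\di\cE}{\di t}\Bigr|\le C_K\,\|J(t)\|\,\bigl(1+\sqrt{\cE}\bigr).
\]
\end{proposition}

A state containing $n$ Bell pairs has $\cE\ge cn$. Under \eqref{eq:norm}, the proposition says that $\sqrt\cE$ grows at a rate of order at most $L$. This is the origin of the time $\sqrt n/N$.

\section{Measuring a qubit through a chain of coherent probes}\label{sec:probe}

In this section $\ell$ and $M$ are as in Proposition~\ref{prop:measure}. A \emph{probe} is a set of $M$ ancillas, and it is \emph{fresh} if it has not been used before.

\subsection{Classical trajectories and their asymptotic states}

Let $s$ be a self-adjoint operator, and let $P_1,\dots,P_R$ be fresh probes on which $s$ does not act, where $R=\lceil20\ell\rceil$. Put $\xi_0=s$ and $\xi_r=\xi^x_{P_r}$, and define the \emph{amplifier}
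\[
\mathcal A[s]=U_R\cdots U_1,\qquad U_r=\exp\bigl(-i\tfrac\pi4M\,\xi_{r-1}\,\xi^y_{P_r}\bigr).
\]
The factors $U_2,\dots,U_R$ are $M$-steps.

On the eigenspace $\xi_{r-1}=u$, the unitary $U_r$ takes each qubit of $P_r$ to $e^{-i\pi u\sigma^y/4}|0\rangle$. In this state $\sigma^x$ has mean $\sin(\pi u/2)$. Moreover, $U_r$ commutes with $\xi_0,\dots,\xi_{r-1}$. The joint law of the commuting observables $\xi_0,\dots,\xi_R$ after the amplifier is therefore that of a Markov chain:
\begin{equation}\label{eq:chain}
\text{given }\xi_{r-1},\quad \xi_r\text{ is an average of $M$ independent signs of mean }\sin(\pi\xi_{r-1}/2).
\end{equation}
Its classical limit is the map $u\mapsto\sin(\pi u/2)$. This map has an unstable fixed point at $0$ and attracting fixed points at $\pm1$.

\begin{lemma}[Asymptotic splitting]\label{lem:split}
Let $\nu=4\sqrt{\ell/M}$. If the chain \eqref{eq:chain} starts at $\xi_0=u$ with $8\nu\le|u|\le1$, then $\xi_R=\sgn u$ with probability at least $1-e^{-3\ell}$.
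\end{lemma}

\begin{proof}
By symmetry, let $u>0$. Let $\mathcal G_r$ be the event that $|\xi_i-\sin(\pi\xi_{i-1}/2)|\le\nu$ for $1\le i\le r$. By Hoeffding's inequality, $\mathcal G_R$ fails with probability at most $2Re^{-8\ell}\le e^{-4\ell}$.

By concavity, $\sin(\pi v/2)\ge\frac54v$ on $[0,\frac23]$. Also $\nu\le\frac18$. On $\mathcal G_{r+1}$ we thus have
\[
8\nu\le\xi_r\le\tfrac23\ \Rightarrow\ \xi_{r+1}\ge\tfrac98\xi_r,
\qquad
\xi_r\ge\tfrac23\ \Rightarrow\ \xi_{r+1}\ge\tfrac{\sqrt3}2-\tfrac18\ge\tfrac23 .
\]
Since $u\ge1/M$, it follows that $\xi_r\ge\frac23$ on $\mathcal G_r$ for all $r\ge R_1:=\lceil\log M/\log\frac98\rceil$. Note that $R-R_1\ge10\ell$.

Put $p_r=(1-\xi_r)/2$. If $p_r\le\frac16$, then
\[
\E[\,p_{r+1}\mid\xi_r]=\sin^2(\pi p_r/2)\le\tfrac{\pi^2}4p_r^2\le\tfrac12p_r .
\]
Hence $\E[p_{r+1}1_{\mathcal G_{r+1}}]\le\frac12\E[p_r1_{\mathcal G_r}]$ for $r\ge R_1$. As $Mp_R$ is a nonnegative integer,
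\[
\mathbb P(p_R\ne0,\ \mathcal G_R)\le M2^{-10\ell}\le e^{-5\ell}.
\]
Finally, $e^{-4\ell}+e^{-5\ell}\le e^{-3\ell}$.
\end{proof}

\subsection{Splitting below the noise}

In time $1/M$, a single qubit moves a probe by about $1/M$. This is far below the threshold $8\nu$ of Lemma~\ref{lem:split}. We therefore first amplify the quantum fluctuation of a probe, let the qubit imprint a phase on it, and reverse the amplification.

\begin{lemma}[A measurement with constant bias]\label{lem:bias}
If $C_0$ is large enough, there is a product of at most $C\ell$ $M$-steps, acting on qubit $0$ and on $2R+1$ probes and commuting with $\sigma_0^z$, with the following property. After it is applied to $|b\rangle\otimes\Omega$, one of the probes, $P'$, satisfies $b\,\langle\xi^x_{P'}\rangle\ge\frac15$.
\end{lemma}

\begin{proof}
Let $P_0$ be a fresh probe and let $\Lambda=C_3\sqrt\ell$. In the state $\Omega$, each of $\xi^x_{P_0}$ and $\xi^y_{P_0}$ is distributed as an average $\xi$ of $M$ independent uniform signs. We have
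\[
\mathbb P\bigl(\Lambda|\xi|\notin[8\nu,1]\bigr)\le\mathbb P\bigl(\sqrt M|\xi|<32/C_3\bigr)+C_3^2/C_0 .
\]
By the central limit theorem, we can fix $C_3$ and then $C_0$ so that this is at most $10^{-5}$. Put $\eta=2\cdot10^{-5}$, so that $10^{-5}+e^{-3\ell}\le\eta$.

\medskip\noindent\textbf{Step 1.} Let $\mathcal A=\mathcal A[\Lambda\xi^x_{P_0}]$, with last pointer $\xi_R$, and apply
\[
\mathcal A^*\exp\bigl(i\tfrac\pi4\sigma_0^z\xi_R\bigr)\mathcal A .
\]
The middle factor is an $M$-step, and the first factor of $\mathcal A$ is a product of $\lceil\Lambda\rceil$ $M$-steps. Put $\mathsf m_x=\sgn\xi^x_{P_0}$ and $\mathsf m_y=\sgn\xi^y_{P_0}$; both square to one because $M$ is odd. By Lemma~\ref{lem:split}, $\xi_R=\mathsf m_x$ with probability at least $1-\eta$ in the state $\mathcal A\Omega$. Since $\mathcal A$ commutes with $\mathsf m_x$, the resulting state of the ancillas is within $2\sqrt\eta$ of
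\[
\phi_b=e^{i\pi b\,\mathsf m_x/4}\,\Omega=\frac{1+ib\,\mathsf m_x}{\sqrt2}\,\Omega .
\]

\medskip\noindent\textbf{Step 2.} Apply $\mathcal A[\Lambda\xi^y_{P_0}]$ with fresh probes, and let $P'$ be the last of them. Let $\beta(u)$ be the mean of $\xi_R$ for the chain started at $u$. This function is odd and bounded by one. The final mean of $\xi^x_{P'}$ is the mean of $\mathsf b=\beta(\Lambda\xi^y_{P_0})$ in the state produced by Step~1. It thus differs from $\langle\phi_b,\mathsf b\,\phi_b\rangle$ by at most $4\sqrt\eta$.

The operator $\prod_{j\in P_0}\sigma^z_j$ fixes $\Omega$ and anticommutes with $\mathsf b$ and $\mathsf m_x$. Hence $\mathsf b$ and $\mathsf m_x\mathsf b\,\mathsf m_x$ have mean zero in $\Omega$, and
\[
b\,\langle\phi_b,\mathsf b\,\phi_b\rangle=-\operatorname{Im}\langle\mathsf b\,\Omega,\mathsf m_x\Omega\rangle
\ge-\operatorname{Im}\langle\mathsf m_y\Omega,\mathsf m_x\Omega\rangle-2\sqrt\eta .
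\]
The inequality holds because $\|(\mathsf b-\mathsf m_y)\Omega\|\le2\sqrt\eta$, again by Lemma~\ref{lem:split}.

\medskip\noindent\textbf{Step 3.} Expand the majority function on $\{\pm1\}^{P_0}$ as $\sgn\sum_jx_j=\sum_F\widehat m(F)\prod_{j\in F}x_j$. Only sets $F$ of odd size occur, and $\sum_F\widehat m(F)^2=1$. Let $|F\rangle$ be the basis vector with ones on $F$. Since $\sigma^x|0\rangle=|1\rangle$ and $\sigma^y|0\rangle=i|1\rangle$,
\[
\mathsf m_x\Omega=\sum_F\widehat m(F)\,|F\rangle,\qquad \mathsf m_y\Omega=\sum_Fi^{|F|}\,\widehat m(F)\,|F\rangle .
\]
Consequently
\[
-\operatorname{Im}\langle\mathsf m_y\Omega,\mathsf m_x\Omega\rangle=\sum_F(-1)^{(|F|-1)/2}\,\widehat m(F)^2\ge2\sum_{|F|=1}\widehat m(F)^2-1 .
\]
The last sum equals $M^{-1}(\E|\sum_jx_j|)^2$, which tends to $2/\pi$ as $M\to\infty$. The right-hand side is therefore at least $\frac14$ if $C_0$ is large. Altogether, $b\langle\xi^x_{P'}\rangle\ge\frac14-6\sqrt\eta\ge\frac15$.
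\end{proof}

\subsection{Proof of Proposition~\ref{prop:measure}}

Apply Lemma~\ref{lem:bias} $k=\lceil600\ell\rceil$ times, with the same qubit $0$ and with disjoint sets of fresh probes. For fixed $b$, the ancillas end in a product state over the $k$ sets. The $k$ pointers are thus independent. By Hoeffding's inequality, their average $s\in[-1,1]$ satisfies $bs\ge\frac1{10}$, except with probability $e^{-k/200}\le e^{-3\ell}$.

Now apply $\mathcal A[s]$ with fresh probes, and let $P$ be the last of them. The first factor of this amplifier is a product of $k$ $M$-steps. If $C_0$ is large, then $8\nu\le\frac1{10}$, and Lemma~\ref{lem:split} gives (ii). We have used at most $C\ell^2$ probes and $C\ell^2$ steps, all of which commute with $\sigma_0^z$. \qed

\section{Parallel propagation and the upper bound}\label{sec:parallel}

\subsection{An effective potential}

We shall couple the probes to auxiliary qubits that return to their initial state and leave behind a phase, as the fast variables do in the Born--Oppenheimer approximation. The following lemma lets us choose this phase. It is a case of quantum signal processing, and is proved in Appendix~\ref{app}.

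\begin{lemma}\label{lem:qsp}
Let $|\gamma|\le1$ and $\ell\ge4$. There are $q\le C\ell^2$ and unitary $2\times2$ matrices $V_0,\dots,V_{2q}$ such that the product
\[
W_\gamma(\vartheta)=V_{2q}\,e^{i\vartheta\sigma^z/2}\,V_{2q-1}\cdots V_1\,e^{i\vartheta\sigma^z/2}\,V_0
\]
satisfies $\bigl\|W_\gamma(\vartheta)|0\rangle-e^{i\gamma\vartheta^2}|0\rangle\bigr\|\le2e^{-4\ell}$ for all $|\vartheta|\le1$.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:parallel}}

After one-qubit changes of basis, the unitary to be implemented is $e^{i\Phi}$, where
\[
\Phi=\gamma M\sum_{i=1}^n\xi^z_{A_i}\xi^z_{B_i}=\gamma M\sum_{i=1}^n\bigl((\zeta_i^+)^2-(\zeta_i^-)^2\bigr),
\qquad \zeta_i^\pm=\tfrac12\bigl(\xi^z_{A_i}\pm\xi^z_{B_i}\bigr).
\]
On a computational basis state $|z\rangle$ of these qubits, the $\zeta_i^\pm$ are numbers in $[-1,1]$. Choose $n'=2^m$ with $n<n'\le2n$, and put $\zeta_i^\pm=0$ for $n<i\le n'$. Let $\mathsf H$ be an $n'\times n'$ Hadamard matrix, so that $\mathsf H_{ci}=\pm1$ and $\mathsf H^{T}\mathsf H=n'\cdot 1$. Put $k=2\lceil2\ell\rceil$.

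\medskip\noindent\textbf{Step 1: flattening.} Identify the indices $i$ with the elements of the field $\mathbb F_{2^m}$, and put
\[
u_i=(1,i,\dots,i^{k-1})\in\mathbb F_{2^m}^k\cong\mathbb F_2^{km}.
\]
By the Vandermonde determinant, any family of at most $k$ of these vectors is linearly independent. If $w$ is uniform in $\mathbb F_2^{km}$, the signs $\varsigma_i=(-1)^{u_i\cdot w}$ are therefore uniform and $k$-wise independent. For $1\le c\le n'$, define
\[
\vartheta_c^\pm(z,w)=\frac1{3\sqrt{kn'}}\sum_i\mathsf H_{ci}\,\varsigma_i\,\zeta_i^\pm .
\]
For every $w$ we have
\begin{equation}\label{eq:parseval}
9k\sum_c(\vartheta_c^\pm)^2=\sum_i(\zeta_i^\pm)^2 .
\end{equation}
The $k$-th moment of $\vartheta_c^\pm$ is the same as for independent signs. Comparing with Gaussian variables, it is at most $(k-1)!!\,(9k)^{-k/2}\le3^{-k}$. Call $w$ \emph{good for $z$} if $|\vartheta^\pm_c|\le1$ for all $c$ and both signs. By Markov's inequality, for each $z$,
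\begin{equation}\label{eq:good}
\mathbb P(w\text{ is not good for }z)\le2n'3^{-k}\le e^{-2\ell}.
\end{equation}

We store $w$ in $km\le C\ell^2\le N/4$ ancillas, prepared in the uniform superposition. Let the \emph{mask} be the unitary that applies $\sigma^x$ to all qubits of $A_i\cup B_i$ when $\varsigma_i=-1$. It replaces $\zeta_i^\pm$ by $\varsigma_i\zeta_i^\pm$. Up to Hadamard gates on the targets, it is a product of $km$ fan-out gates, one for each bit of $w$. By Corollary~\ref{cor:gate}(ii), it can be implemented with error $C\ell^2e^{-\ell}$ in time $C\ell^6/N$, using $N/4$ ancillas.

\medskip\noindent\textbf{Step 2: the bus.} Take $n'$ further sets $\mathcal B_c$ of $M$ ancillas each, at most $N/4$ ancillas in all. Consider
\[
H^\pm=-\sum_{c=1}^{n'}\sum_{j\in\mathcal B_c}\sum_{i=1}^n\mathsf H_{ci}\,\sigma_j^z\Bigl(\sum_{l\in A_i}\sigma_l^z\pm\sum_{l\in B_i}\sigma_l^z\Bigr).
\]
Each pair of qubits occurs at most once, with coefficient $\pm1$, so \eqref{eq:norm} holds. After the mask, evolution under $H^\pm$ for the time $1/(12M\sqrt{kn'})$ applies $e^{i\vartheta_c^\pm\sigma^z/2}$ to every qubit of every $\mathcal B_c$.

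By alternating these evolutions with one-qubit gates, we apply
\[
W_{\gamma}(\vartheta_c^+)^{9k}\;W_{-\gamma}(\vartheta_c^-)^{9k}
\]
to every qubit of every $\mathcal B_c$. The time needed is
\[
\frac{36kq}{12M\sqrt{kn'}}\le\frac{C\ell^{5/2}}{M\sqrt n}.
\]
Finally we apply the mask again, and undo the preparation of the register holding $w$.

\medskip\noindent\textbf{Step 3: the error.} Suppose first that the two masks are exact. The part of the protocol from the first mask to the second then sends $|z\rangle|w\rangle\otimes\Omega$ to $|z\rangle|w\rangle\otimes\chi_{z,w}$, where $\chi_{z,w}$ is a unit vector of the bus. If $w$ is good for $z$, then Lemma~\ref{lem:qsp} and \eqref{eq:parseval} give
\[
\|\chi_{z,w}-e^{i\Phi(z)}\Omega\|\le18kn'M\cdot2e^{-4\ell}\le Ce^{-\ell}.
\]
For the other $w$, this norm is at most $2$. The vectors $|z\rangle|w\rangle$ are orthonormal. By \eqref{eq:good}, the squared error on a unit vector $\sum_z\psi_z|z\rangle$ is therefore
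\[
\sum_z|\psi_z|^2\;\E_w\|\chi_{z,w}-e^{i\Phi(z)}\Omega\|^2\le Ce^{-2\ell}.
\]
Adding the errors and the durations of the two masks concludes the proof. \qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}

Put $\ell=4\log(N/\epsilon)+C_4$, with $C_4\ge4$ large. Then $\ell\le C\log(N/\epsilon)$. If $N<C_2\ell^3$, direct coupling takes time $\pi/4\le C\ell^3/N$ and we are done. So assume \eqref{eq:standing}, and put
\[
n_*=\lfloor N/(16C_0C_1\ell^3)\rfloor\ge1 .
\]

Suppose first that $n\le n_*$. Let $M$ be the largest odd integer not exceeding $N/(8C_1\ell^2n)$. Then $C_0\ell\le M\le e^\ell$ and $M\ge cN/(\ell^2n)$. Replace each of the $n$ gates by the product of Corollary~\ref{cor:gate}(i), with disjoint ancillas. This uses at most $N/8$ ancillas and makes an error $ne^{-\ell}$.

The resulting circuit consists of one-qubit gates and at most $3C_1\ell^2$ rounds, each made of $n$ disjoint $M$-steps with the same $\gamma$. Implement each round by Proposition~\ref{prop:parallel}. The added error is at most $C\ell^4e^{-\ell}$, and the duration is at most
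\[
C\ell^2\Bigl(\frac{\ell^{9/2}\sqrt n}{N}+\frac{\ell^6}N\Bigr)\le C\ell^8\,\frac{\sqrt n}N .
\]

If $n>n_*$, treat the gates in at most $2n/n_*\le C\ell^3$ successive batches of size at most $n_*$. The duration is at most
\[
C\ell^8\,\frac{\sqrt n}N\,\sqrt{n/n_*}\le C\ell^{10}\,\frac{\sqrt n}N .
\]
In both cases the total error is at most $C(N+\ell^7)e^{-\ell}\le CN^3e^{-\ell}$, which is at most $\epsilon$ if $C_4$ is large. \qed

\section{Entropy production and the lower bound}\label{sec:entropy}

In this section $\E$ is the expectation for the probability measure $Q\,\di\omega$.

\subsection{Conditional states}

Put $E_{<j}=\prod_{k<j}E_k$. The Bloch vector of qubit $j$, conditioned on $\omega_1,\dots,\omega_{j-1}$, is
\[
m_j=\frac{\tr(\rho E_{<j}\,\sigma_j)}{\tr(\rho E_{<j})}\in\mathbb R^3,\qquad|m_j|\le1 .
\]

\begin{lemma}\label{lem:chain}
For every ordering of the qubits, $\cE(\rho)\ge\frac1{24}\sum_j\E\,(1-|m_j|^2)$.
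\end{lemma}

\begin{proof}
The conditional density of $\omega_j$, given the preceding variables, is $1+\frac12\omega_j\cdot m_j$. By the chain rule, $\cE=\sum_j\E[f(1)-f(|m_j|)]$. Expanding the logarithm gives
\[
f(r)=\sum_{p\ge1}\frac{(r/2)^{2p}}{(2p-1)\,2p\,(2p+1)} .
\]
All coefficients are positive, and the first term is $r^2/24$.
\end{proof}

\subsection{Quantum corrections}

Since $\int6\omega_j^aE_j\,\di\omega_j=\sigma_j^a$, we regard $6\omega_j^a$ as the classical symbol of $\sigma_j^a$. For a label $b=(a,\pm)$, define the \emph{corrections}
\[
\Delta_j^{(a,+)}=\sigma_j^a-6\omega_j^a,\qquad\Delta_j^{(a,-)}=E_j^{-1}\sigma_j^aE_j-6\omega_j^a .
\]
They have norm at most $9$, and they satisfy
\begin{equation}\label{eq:corr}
E_j\sigma_j^a=E_j\bigl(6\omega_j^a+\Delta_j^{(a,+)}\bigr),\qquad
\sigma_j^aE_j=E_j\bigl(6\omega_j^a+\Delta_j^{(a,-)}\bigr),\qquad
\int E_j\Delta_j^b\,\di\omega_j=0 .
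\end{equation}
For a set $G$ of qubits with labels $b=(b_j)_{j\in G}$, put
\[
\Delta_G^b=\prod_{j\in G}\Delta_j^{b_j},\qquad r_G^b=\frac{\tr(\rho E\Delta_G^b)}{Q}.
\]
We write $r_j^b$ when $G=\{j\}$. Note that $r_\emptyset=1$.

\begin{lemma}[Almost orthogonality]\label{lem:bessel}
Let $g$ be a bounded measurable function on phase space.
\begin{enumerate}[(i)]
\item If $g$ does not depend on $\omega_k$ for some $k\in G$, then $\E[g\,r_G^b]=0$.
\item For $1\le y\le K$, we have $\sum_{|G|=y}\sum_b|\E[g\,r_G^b]|^2\le C_K\,\E|g|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:corr}, $Qr_G^b$ has integral zero in $\omega_k$ for each $k\in G$. This gives (i).

For (ii), let $Y=\sum_{|G|=y,\,b}\alpha_G^b\Delta_G^b$, with complex constants $\alpha_G^b$. The Cauchy--Schwarz inequality gives
\[
Q\,\Bigl|\sum\alpha_G^br_G^b\Bigr|^2=\frac{|\tr(\rho EY)|^2}{\tr(\rho E)}\le\tr(\rho\,Y^*EY).
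\]
The integral $\int(\Delta_G^b)^*E\Delta_{G'}^{b'}\,\di\omega$ is a tensor product of one-qubit integrals. If $G\ne G'$, one of them is $\int E_k\Delta_k\,\di\omega_k=0$ or its adjoint. If $G=G'$, the factors outside $G$ are the identity, so the norm is at most $C_K$. Each $G$ has $6^y$ labellings. Therefore
\[
\E\Bigl|\sum\alpha_G^br_G^b\Bigr|^2\le C_K\sum|\alpha_G^b|^2 ,
\]
and (ii) follows by taking $\alpha_G^b=\overline{\E[g\,r_G^b]}$ and applying Cauchy--Schwarz again.
\end{proof}

The next lemma says that the total correlation between corrections at different sites is controlled by the entropy.

\begin{lemma}\label{lem:pairs}
The functions $r_j^b$ are bounded by an absolute constant. If $g$ is bounded and depends only on the $\omega_k$ with $k$ in a set $F$, then
\[
\sum_{\substack{j<k\\ j,k\notin F}}\ \sum_{b,b'}\bigl|\E[g\,r_j^b\,r_k^{b'}]\bigr|^2\le C_K\,\|g\|_\infty^2\,\cE(\rho).
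\]
\end{lemma}

\begin{proof}
Let $\mu_j$ be the Bloch vector of qubit $j$ conditioned on all the variables except $\omega_j$. It is defined like $m_j$, with $\prod_{k\ne j}E_k$ in place of $E_{<j}$. Then $r_j^b=\Psi^b(\omega_j,\mu_j)$, where, with a trace over one qubit,
\[
\Psi^b(\omega_j,m)=\frac{\tr\bigl((1+m\cdot\sigma_j)E_j\Delta_j^b\bigr)}{2+\omega_j\cdot m}.
\]
The denominator is at least $1$ for $|m|\le1$. So $\Psi^b$ is bounded, and Lipschitz in $m$, with absolute constants.

Put $\delta_j^b=r_j^b-\Psi^b(\omega_j,m_j)$. Integrating out the variables $\omega_k$ with $k>j$ shows that $m_j=\E[\mu_j\mid\omega_1,\dots,\omega_{j-1}]$. Hence
\[
\E|\delta_j^b|^2\le C\,\E|\mu_j-m_j|^2=C\bigl(\E|\mu_j|^2-\E|m_j|^2\bigr)\le C\,\E\,(1-|m_j|^2).
\]

If $k>j$ and $k\notin F$, the function $g\,\Psi^b(\omega_j,m_j)$ does not depend on $\omega_k$. By Lemma~\ref{lem:bessel}(i),
\[
\E[g\,r_j^b\,r_k^{b'}]=\E[g\,\delta_j^b\,r_k^{b'}].
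\]
By Lemma~\ref{lem:bessel}(ii), the sum of the squared moduli over these $k$ and over $b'$ is at most $C_K\|g\|_\infty^2\,\E|\delta_j^b|^2$. It remains to sum over $j$ and $b$, and to apply Lemma~\ref{lem:chain}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:entropy}}

We have $\partial_tQ=\tr(\rho\,i[H,E])$ and $\frac{\di}{\di t}\cE=-\int(\partial_tQ)\log Q\,\di\omega$. Conjugation by $e^{is\sigma_j^a}$ rotates the $j$-th sphere. Thus $i[\sigma_j^a,E]=\mathcal L_j^aE$, where $\mathcal L_j^a$ is a divergence-free vector field on that sphere. By \eqref{eq:corr},
\begin{equation}\label{eq:score}
\lambda_j^a:=\frac{\mathcal L_j^aQ}{Q}=i\bigl(r_j^{(a,-)}-r_j^{(a,+)}\bigr).
\end{equation}

Moving the Pauli matrices through $E$ one at a time gives
\[
i[\sigma_I^a,E]=\sum_{j\in I}\mathcal L_j^{a_j}\Bigl(\prod_{k\in I,\,k<j}\sigma_k^{a_k}\;E\prod_{k\in I,\,k>j}\sigma_k^{a_k}\Bigr).
\]
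We expand the bracket with \eqref{eq:corr} and integrate by parts. This yields
\begin{equation}\label{eq:rate}
\frac{\di\cE}{\di t}=\sum_{I,a}J_I^a\sum_{j\in I}\ \sum_{G\subset I\setminus\{j\}}\E\bigl[\lambda_j^{a_j}\,g_F^a\,r_G^b\bigr],
\qquad g_F^a=\prod_{k\in F}6\omega_k^{a_k}.
\end{equation}
Here $F=I\setminus(G\cup\{j\})$, and $b_k$ is $(a_k,-)$ for $k<j$ and $(a_k,+)$ for $k>j$.

The terms with $G=\emptyset$ form the classical part of the dynamics. They vanish by \eqref{eq:score} and Lemma~\ref{lem:bessel}(i), because $j\notin F$. In particular, the one-qubit terms of $H$ do not contribute.

Consider the terms with $|I|=p$ and $|G|=y\ge1$. Each coefficient $J_I^a$ occurs in at most $C_K$ of them. By Cauchy--Schwarz, their sum has modulus at most
\begin{equation}\label{eq:CS}
C_K\Bigl(\sum_{|I|=p,\,a}|J_I^a|^2\Bigr)^{1/2}
\Bigl(\sum_{|F|=p-1-y,\ a}\Sigma(F,a)\Bigr)^{1/2},
\qquad
\Sigma(F,a)=\sum_{j,a_j,G,b}\bigl|\E[\lambda_j^{a_j}g_F^a\,r_G^b]\bigr|^2 .
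\end{equation}
In the last sum $F$, $\{j\}$ and $G$ are disjoint, and $|G|=y$. There are at most $(3L)^{p-1-y}$ pairs $(F,a)$.

If $y=1$, then $\Sigma(F,a)\le C_K\cE$ by \eqref{eq:score} and Lemma~\ref{lem:pairs}. The second square root in \eqref{eq:CS} is then at most $C_KL^{(p-2)/2}\sqrt\cE$.

If $y\ge2$, apply Lemma~\ref{lem:bessel}(ii) to the bounded function $\lambda_j^{a_j}g_F^a$, for each $j$. This gives $\Sigma(F,a)\le C_KL$. The second square root is then at most $C_KL^{(p-y)/2}\le C_KL^{(p-2)/2}$.

Summing over $p$ and $y$, and recalling \eqref{eq:Jnorm}, proves the proposition. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}

Let the initial state be a pure product state. The function $\cE(t)$ starts at zero, is nonnegative, and is continuous across one-qubit gates. Proposition~\ref{prop:entropy} therefore gives, at the final time,
\begin{equation}\label{eq:integrated}
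\tfrac12\min\{\cE,\sqrt\cE\}\le\int_0^{\cE}\frac{\di u}{1+\sqrt u}\le C_K\Theta .
\end{equation}

Apply a protocol that implements $\CZ^{\otimes n}$ with error $\frac14$ to the state $|+\rangle^{\otimes2n}\otimes\Omega$. Let $\rho$ be the final state and $\rho_0$ the ideal one, so that $\|\rho-\rho_0\|_1\le\frac12$. Order the qubits so that the first $n$ contain one qubit from each pair. These $n$ qubits are maximally mixed in $\rho_0$, so $\tr(\rho_0E_{<j}\sigma_j)=0$ for $j\le n$.

For every unit vector $e$ we have $-E_{<j}\le E_{<j}\,e\cdot\sigma_j\le E_{<j}$. Hence, for $j\le n$,
\[
\E|m_j|=\int\bigl|\tr\bigl((\rho-\rho_0)E_{<j}\sigma_j\bigr)\bigr|\,\di\omega
\le\int\tr\bigl(|\rho-\rho_0|\,E_{<j}\bigr)\,\di\omega\le\tfrac12 .
\]
Lemma~\ref{lem:chain} now gives $\cE\ge n/48$, and \eqref{eq:integrated} yields
\begin{equation}\label{eq:Theta}
\Theta\ge c_K\sqrt n .
\end{equation}
So far we have not used \eqref{eq:norm}. With it, $\Theta\le C_KLT\le3C_KNT$, and the lower bound follows. The middle inequality in Theorem~\ref{thm:main} holds by definition. \qed

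\appendix

\section{Entanglement, circuits and signal processing}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
Order the qubits so that $A=\{1,\dots,|A|\}$. By strong subadditivity \cite{LR}, a conditional von Neumann entropy cannot decrease when the conditioning system is measured. Measuring the qubits before $j$ with the measure $E_{<j}\,\di\omega$ gives
\[
S(\rho_A)=\sum_{j\in A}S(j\mid1,\dots,j-1)\le\sum_{j\in A}\E\,h\Bigl(\frac{1-|m_j|}2\Bigr).
\]
By Lemma~\ref{lem:chain}, the means of the arguments of $h$ sum to at most $12\,\cE$. By \eqref{eq:integrated}, $\cE\le C_K(\Theta+\Theta^2)$. The claim follows because $h$ is concave and increasing on $[0,\frac12]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Every two-qubit gate is a product of one-qubit gates and at most three $\CZ$ gates \cite{VW}. For (i), apply Theorem~\ref{thm:main} to each of the resulting $3D$ layers, with error $\epsilon/(3D)$.

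For (ii), all pair couplings of size $(\sqrt d\,L^{1/d})^{-\alpha}$ are allowed. The upper bound thus follows from Theorem~\ref{thm:main}, with $N=L-2n\ge L/3$, by rescaling time. For $\alpha\le d/2$ we also have
\[
\|J\|^2\le9\sum_{j<k}|j-k|^{-2\alpha}\le C_{d,\alpha}\,L^{2-2\alpha/d}\log L ,
\]
so the lower bound follows from \eqref{eq:Theta}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:qsp}]
Fix a real cutoff $\chi$ of Gevrey class $2$, equal to one on $[-1,1]$ and supported in $[-2,2]$. Extend $G(\vartheta)=\exp(i\gamma\vartheta^2\chi(\vartheta))$ periodically from $[-\pi,\pi]$. Then $|G^{(p)}|\le C^{p+1}(p!)^2$ for all $p$, uniformly in $|\gamma|\le1$. Integration by parts bounds the $j$-th Fourier coefficient of $G$ by $Ce^{-c\sqrt{|j|}}$. Truncating the Fourier series and rescaling, we obtain a trigonometric polynomial $\Pi$ of degree at most $q\le C\ell^2$ with
\[
|\Pi|\le1,\qquad|\Pi-G|\le e^{-8\ell}.
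\]

Write $z=e^{i\vartheta}$. By the Fej\'er--Riesz theorem, the nonnegative trigonometric polynomial $1-|\Pi|^2$ is the squared modulus of a polynomial in $z$ of degree at most $2q$. So there is a $\mathbb C^2$-valued polynomial $v(z)$ of degree at most $2q$, with first component $z^q\Pi$ and with $|v|=1$ on the unit circle.

Suppose that $v=\sum_{j=0}^pv_jz^j$ has norm one on the circle, and that $p\ge1$. The coefficient of $z^p$ in $|v|^2$ is $\langle v_0,v_p\rangle$, so it vanishes. Choose a unitary $V_p$ with $V_p^*v_p\in\mathbb C|0\rangle$ and $V_p^*v_0\in\mathbb C|1\rangle$. Then $\operatorname{diag}(z^{-1},1)V_p^*v$ is a polynomial of degree at most $p-1$, again of norm one on the circle. By induction,
\[
v=V_{2q}\operatorname{diag}(z,1)\cdots V_1\operatorname{diag}(z,1)\,V_0|0\rangle .
\]
Since $e^{i\vartheta\sigma^z/2}=e^{-i\vartheta/2}\operatorname{diag}(z,1)$, we get $\langle0|W_\gamma|0\rangle=\Pi$. Finally,
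\[
\bigl\|W_\gamma|0\rangle-G|0\rangle\bigr\|^2=2-2\operatorname{Re}(\overline G\,\Pi)\le2e^{-8\ell}. \qedhere
\]
\end{proof}

\end{document}
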